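\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\sys}{\operatorname{sys}}

\title[Non-contractible closed geodesics]{A Hofer--Zehnder theorem for non-contractible closed geodesics on Finsler compact space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\it Let $M=S^n/\Gamma$ be a compact space form with $n\geq 3$, and let $h$ be a nontrivial element of $\pi_1(M)$. We prove that a Finsler metric on $M$ with more than $2[\frac{n+1}{2}]$ distinct strongly non-degenerate closed geodesics of class $[h]$ has infinitely many distinct closed geodesics. If $h$ has odd order, the geodesics whose index changes parity under iteration are left out of the count. Nothing is assumed about the curvature, the reversibility, the size of the Morse indices, or the other closed geodesics of the metric. The number $2[\frac{n+1}{2}]$ is optimal by Katok's examples. Degenerate closed geodesics can be included if they are counted by their local homology.}
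\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $\Gamma$ be a finite group of isometries acting freely on the round sphere $S^n$, and let $h\in\Gamma$ be nontrivial. This paper asks how many closed geodesics freely homotopic to $h$ a Finsler metric on the compact space form $M=S^n/\Gamma$ can have without having infinitely many closed geodesics.

A {\it Finsler metric} is a function $F:TM\to[0,\infty)$ which is smooth off the zero section and positively homogeneous of degree one, and whose square has positive definite fibrewise Hessian. We do not require $F(x,-v)=F(x,v)$. The length and the energy on the free loop space $\Lambda M=H^1(\R/\Z,M)$ are
\[
L(\gamma)=\int_0^1F(\gamma,\dot\gamma)\,dt,\qquad E(\gamma)=\frac12\int_0^1F(\gamma,\dot\gamma)^2\,dt,
\]
and the closed geodesics are the non-constant critical points of $E$. Each one is an iterate $b^k(t)=b(kt)$ of a {\it prime} closed geodesic $b$. Two closed geodesics are {\it distinct} if their prime geodesics do not agree up to a shift of the parameter. A closed geodesic is {\it of class $[h]$} if it is freely homotopic to $h$. We write $\sys(F)$ for the least length of a non-contractible loop.

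Let $i(c)$ be the Morse index and $P_c$ the linearized Poincar\'e map of a closed geodesic $c$. We call $c$ {\it non-degenerate} if $1$ is not an eigenvalue of $P_c$, and {\it strongly non-degenerate} if no eigenvalue is a root of unity. The metric is {\it bumpy} if all its closed geodesics are non-degenerate. A strongly non-degenerate closed geodesic with prime geodesic $b$ is {\it alternating} if $i(b^2)-i(b)$ is odd. This means that $P_b$ has an odd number of eigenvalues in $(-1,0)$, so an elliptic geodesic is never alternating.

Katok \cite{Kat} found Finsler metrics on $S^n$ with exactly $2[\frac{n+1}{2}]$ prime closed geodesics, see also \cite{Zil}. They descend to $S^n/\Gamma$ when $\Gamma$ is cyclic, and there all these geodesics are non-contractible, elliptic and strongly non-degenerate. Riemannian spheres, in contrast, always have infinitely many closed geodesics according to the recent preprint \cite{OAI}. Katok's examples raise two problems.

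The first, due to Anosov \cite{Ano}, is whether $2[\frac{n+1}{2}]$ is a lower bound for all Finsler metrics. Bangert and Long \cite{BL} proved this for $S^2$. On space forms, Taimanov \cite{Tai} computed the equivariant Betti numbers of the spaces of non-contractible loops, and Liu, Long and Xiao \cite{LLX} found two non-contractible closed geodesics for bumpy metrics. For bumpy metrics with pinched flag curvature, Liu \cite{Liu} and Liu and Wang \cite{LW} obtained $2[\frac{n+1}{2}]$ closed geodesics of class $[h]$. For recent work on lower bounds we refer to \cite{DLW} and \cite{LQ}.

The second problem is whether every metric with more than $2[\frac{n+1}{2}]$ closed geodesics has infinitely many. It is the analogue of a theorem of Franks \cite{Fra} and of a conjecture of Hofer and Zehnder \cite[p.~263]{HZ}. Shelukhin \cite{She} proved the conjecture for Hamiltonian diffeomorphisms of $\mathbb{C}P^n$, with fixed points counted by their local homology. For $n=2$ the problem is solved by Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL}. In higher dimensions, the upper bounds in the literature on Reeb flows impose index conditions on the closed orbits of the flow. Abreu and Macarini \cite{AM} treat non-degenerate flows whose contractible orbits all have indices of one parity. \c Cineli, Ginzburg and G\"urel \cite{CGG1} prove the sharp bound on centrally symmetric star-shaped hypersurfaces which are non-degenerate and dynamically convex, and in \cite{CGG2} a weaker bound without the symmetry.

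In this paper we treat the second problem for non-contractible closed geodesics. The hypotheses concern only the geodesics which are being counted.

\begin{theorem}\label{T:1}
Let $F$ be a Finsler metric on $M=S^n/\Gamma$, $n\geq3$, and let $h\in\pi_1(M)$ be nontrivial. Suppose that $F$ has more than $2[\frac{n+1}{2}]$ distinct strongly non-degenerate closed geodesics of class $[h]$. If the order of $h$ is odd, suppose also that they are not alternating. Then $F$ has infinitely many distinct closed geodesics.
\end{theorem}

Degenerate geodesics are counted by their local homology. For a prime number $p$ and an isolated closed geodesic $c$, put $\Lambda(c)=\{\gamma\mid E(\gamma)<E(c)\}$ and
\[
C_*(c)=H_*(\Lambda(c)\cup S^1\cdot c,\Lambda(c);\Fp),\qquad m_p(c)=\tfrac12\dim C_*(c).
\]
If $c=b^k$ is non-degenerate and $b$ is prime, then $m_p(c)=1$ whenever $p=2$ or $i(c)-i(b)$ is even.

\begin{theorem}\label{T:2}
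Let $n\geq 3$ and let $\Gamma$ have prime order $p$. If a Finsler metric on $S^n/\Gamma$ has only finitely many distinct closed geodesics, and $c_1,\dots,c_r$ are its non-contractible prime closed geodesics, then
\[
\sum_{i=1}^r\ \min_{p\nmid k}\,m_p(c_i^k)\leq 2\Big[\frac{n+1}{2}\Big].
\]
\end{theorem}

Both theorems follow from the next one, which involves only one iterate of each geodesic.

\begin{theorem}\label{T:3}
Let $n\geq 3$, let $\Gamma$ have prime order $p$, and let $F$ be a Finsler metric on $S^n/\Gamma$ with only finitely many distinct closed geodesics. Let $c_1,\dots,c_r$ be distinct non-contractible closed geodesics, not necessarily prime. Suppose that there are integers $e_i\geq1$ such that any two of the numbers $p^{e_i}L(c_i)$ differ by less than $2\sys(F)$. Then
\[
m_p(c_1)+\dots+m_p(c_r)\leq 2\Big[\frac{n+1}{2}\Big].
\]
\end{theorem}

\begin{remark}
Katok's metrics show that the number $2[\frac{n+1}{2}]$ is optimal in all three theorems. By Theorem \ref{T:1}, a bumpy metric on $\R P^n$ with finitely many closed geodesics has at most $2[\frac{n+1}{2}]$ non-contractible ones, and under the pinching condition of \cite{Liu, LW} it has exactly that many.

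We do not prove the lower bound $2[\frac{n+1}{2}]$ without a curvature condition, and we do not bound the number of contractible prime closed geodesics. Nor do we claim that the infinitely many geodesics in Theorem \ref{T:1} are of class $[h]$.
\end{remark}

\begin{remark}
Although the theorems are about non-contractible geodesics, the count is made in the space of {\it contractible} loops, with coefficients in $\Fp$. The fixed point set of the rotation by $1/p$ on this space is a copy of the whole loop space. We deduce that, on arbitrarily long intervals, the minimax values of the contractible component are exactly the numbers $p^eL(c)$ with $c$ non-contractible and $e\geq1$, each taken $2m_p(c)$ times (Proposition \ref{P:spectrum}). On the other hand, a short interval contains at most $4[\frac{n+1}{2}]$ minimax values (Proposition \ref{P:gap}).

The idea of playing Smith's inequality against a bound on the finite bars of a barcode is due to Shelukhin \cite{She}. Its use for Reeb flows, on long intervals where the number of bars is maximal, comes from \cite{CGG1}, and $\Z_p$-equivariant methods for closed geodesics go back to Hingston \cite{Hin}. The cutting operator of Section \ref{S:Cut} is a component of the coproduct of Sullivan \cite{Sul} and Goresky and Hingston \cite{GH}. We also use the resonance theorem of Hingston and Rademacher \cite{HR}.
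\end{remark}

Section \ref{S:Morse} collects the Morse theory that we need. In Section \ref{S:Cut} we construct operators between the components of the loop space and bound the number of minimax values in a short interval. In Section \ref{S:Mean} we use the mean average index to bound the lengths of the finite bars. The three theorems are proved in Section \ref{S:Multi}.

\section{Morse theory for closed geodesics}\label{S:Morse}

Until the proof of Theorem \ref{T:1} at the end of the paper, we assume:
\begin{quote}
{\it $n\geq3$, the group $\Gamma$ has prime order $p$, and the Finsler metric $F$ on $M=S^n/\Gamma$ has only finitely many distinct closed geodesics.}
\end{quote}
The lift of $F$ to $S^n$ then also has finitely many. All homology and cohomology groups have coefficients in $\Fp$. If $n$ is even then $p=2$, so $M$ is always orientable over $\Fp$. We put $d=2n-2$.

Let $N=S^n/G$ with $G=\{1\}$ or $G=\Gamma$. For $g\in\Gamma$ set
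\[
\CP N=H^1([0,1],S^n)/G,\qquad \Lambda_gN=\{\gamma\in\CP N\mid \gamma(1)=g\gamma(0)\}.
\]
The spaces $\Lambda_gM$ are the components of $\Lambda M$, and $\Lambda_1S^n=\Lambda S^n$ is a $p$-fold cover of the contractible component $\Lambda_1M$. For $Z\subset\CP N$ let $Z^0$ be the set of constant paths in $Z$. For $0<a\leq\infty$ put
\[
Z^a=\{\gamma\in Z\mid L(\gamma)<a\},\qquad H^a_q(Z)=H_q(Z^a,Z^0),
\]
and put $H^a_q(Z)=0$ for $a\leq0$. For $Z=\Lambda_gN$ we regard $H_q^a(Z)$ as a direct summand of $H_q(Z^a)$: the set $Z^0$ is empty if $g\neq1$, and it is a retract of $Z^a$ if $g=1$. We often denote a class and its images at higher levels by the same letter.

In the rest of this section $Z$ is $\Lambda S^n$ or one of the $\Lambda_gM$. The inclusion of $\{\sqrt{2E}<a\}$ into $Z^a$ is a weak homotopy equivalence. Indeed, a compact family of loops can be deformed into broken geodesics, and then the break times can be moved linearly until the speed is nearly constant; the energy is convex in the durations of the pieces. Hence the Morse theory of $E$ applies to the sets $Z^a$.

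Let $\hat i(c)=\lim_{k\to\infty} i(c^k)/k$. The {\it mean average index} $\alpha(c)=\hat i(c)/L(c)$ is unchanged by iteration, so it takes its values in a finite set $\mathcal A\subset[0,\infty)$. The following facts are standard, see \cite{GM}, \cite{Rad} and \cite{BL}. The second uses the inequalities $\hat i(c)-(n-1)\leq i(c)\leq i(c)+\operatorname{null}(c)\leq\hat i(c)+(n-1)$, see \cite{Lon}.

\begin{lemma}\label{L:GM}
\begin{enumerate}
\item If $\ell$ is the only length of a closed geodesic in $[a,b)$, $a>0$, then $H_*(Z^b,Z^a)=\bigoplus C_*(c)$, where the sum is over the orbits $S^1\cdot c\subset Z$ of length $\ell$.
\item If $C_q(c)\neq0$, then $|q-\alpha(c)L(c)|\leq n$.
\item For a prime closed geodesic $b$, the dimension of $C_*(b^k)$ is finite and is a periodic function of $k$.
\end{enumerate}
\end{lemma}

Thus the spaces $H^t_q(Z)$ have a {\it barcode}, see \cite{PRSZ}. This is a family of intervals $(a,b]$ with $0<a<b\leq\infty$, called the bars of degree $q$. The space $H_q^t(Z)$ has a basis indexed by the bars containing $t$. For $t<t'$, the map $H^t_q(Z)\to H^{t'}_q(Z)$ sends the basis vector of a bar to the basis vector of the same bar if the bar contains $t'$, and to zero otherwise. By Lemma \ref{L:GM}(1),
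\begin{equation}\label{E:ends}
\begin{split}
&\#\{\text{bars of degree $q$ starting at $\ell$}\}\\
&\qquad+\#\{\text{bars of degree $q-1$ ending at $\ell$}\}=\sum_{L(c)=\ell}\dim C_q(c).
\end{split}
\end{equation}
The starting points of the infinite bars are the minimax values of $Z$. For $Z=\Lambda_gM$ we let $I_g(t)$ be the number of infinite bars containing $t$, and $f_g(t)$ the number of finite bars containing $t$, in all degrees together.

\begin{lemma}[Resonance theorem, Theorem 1.1 of \cite{HR}]\label{L:HR}
There are $\sigma>0$ and $C_0>0$ such that every infinite bar of degree $q$ of $\Lambda S^n$ starts at distance less than $C_0$ from $q/\sigma$.
\end{lemma}

This holds for every Finsler metric on $S^n$, $n\geq3$, and every coefficient field. Next we estimate the Betti numbers $b_q=\dim H_q^\infty(\Lambda_1M)$.

\begin{lemma}\label{L:Betti}
The sequence $b_q$ is bounded, and $\displaystyle\limsup_{Q\to\infty}\frac dQ\sum_{q\leq Q}b_q\leq4\Big[\frac{n+1}{2}\Big]$.
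\end{lemma}

\begin{proof}
For the round metric, the contractible closed geodesics of length $2\pi k$ form a non-degenerate critical manifold of index $(2k-1)(n-1)$. It is diffeomorphic to the unit tangent bundle $SM$. Its negative bundle is orientable over $\Fp$ because $\pi_1(SM)=\Gamma$. By the Morse--Bott inequalities it suffices to show that $\dim H_*(SM)=4[\frac{n+1}{2}]$. We have $\dim H_*(M)=n+1$. The Euler class of $M$ mod $p$ is zero for odd $n$ and nonzero for even $n$. So the Gysin sequence gives $\dim H_*(SM)=2n+2$ for odd $n$ and $2n$ for even $n$.
\end{proof}

Call $t>0$ {\it regular} if no number $p^jt$, $j\geq0$, is the length of a closed geodesic of $M$. The regular numbers are dense, and $t$ is regular if and only if $pt$ is.

\begin{lemma}\label{L:Smith}
For regular $a<b$ we have
\[
\dim H_*\big((\Lambda_1M)^{pb},(\Lambda_1M)^{pa}\big)\geq\sum_{g\in\Gamma}\dim H_*\big((\Lambda_gM)^b,(\Lambda_gM)^a\big).
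\]
\end{lemma}

\begin{proof}
Let $\Z_p$ act on $\Lambda_1M$ by the shift $t\mapsto t+1/p$. Since $g^p=1$ for all $g\in\Gamma$, the map $\gamma\mapsto\gamma^p$ identifies the whole of $\Lambda M$ with the fixed point set, and it multiplies $\sqrt{2E}$ by $p$. The pair on the left has the homology of the compact finite-dimensional pair of contractible broken geodesics with $pm$ equally spaced break times and with $\sqrt{2E}\leq pb$, respectively $\sqrt{2E}\leq pa$, where $m$ is large. The fixed point set of this pair is the corresponding model of $((\Lambda M)^b,(\Lambda M)^a)$. The claim is now Smith's inequality \cite[Theorem III.7.9]{Bre}.
\end{proof}

\section{Cutting operators for non-contractible loops}\label{S:Cut}

We use the following form of the cap product. Let $K$ be a closed subset of a space $W$, let $O$ be an open neighbourhood of $K$, and let $A\subset W$. A class $u\in H^r(W,W\setminus K)$ defines a natural map
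\[
u\,\cap:H_q(W,A)\to H_{q-r}(O,O\cap A).
\]
It is obtained by subdividing chains with respect to the cover $\{O,W\setminus K\}$ and capping with a cocycle which vanishes on $W\setminus K$. Paths are always rescaled to $[0,1]$, and $*$ denotes concatenation.

\begin{lemma}\label{L:UV}
Let $0<\delta<\sys(F)$, let $N$ be $S^n$ or $M$, and let $g\neq g'$ be elements of $\Gamma$. There are a constant $C_1>\delta$ and maps
\[
V:H_q^a(\Lambda_gN)\to H^{a-\delta}_{q-n+1}(\Lambda_{g'}N),\qquad U:H_q^a(\Lambda_{g'}N)\to H^{a+C_1}_{q+n-1}(\Lambda_gN),
\]
defined for all $q$ and all $a\leq\infty$ and commuting with the inclusions of levels, such that $VUz=\pm z$ in $H_q^{a+C_1-\delta}(\Lambda_{g'}N)$.
\end{lemma}

\begin{proof}
All constructions are made on $S^n$ and commute with $\Gamma$, so they apply to both choices of $N$. Fix $0<\epsilon<\frac12$ with $\delta+2\epsilon<\sys(F)$. Let $B(x)\subset S^n$ be the open round ball about $x$ of a fixed small radius. We choose the radius so that the balls about the points of any $\Gamma$-orbit are disjoint, and so that for $y\in B(x)$ the round segments $[x,y]$ and $[y,x]$ have $F$-length less than $\epsilon$. Let $\theta_{g'}$ be the Thom class, of degree $n$, of the graph $\{(x,g'x)\}$ in $(S^n\times S^n)/G$.

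{\it The operator $V$.} Pull $\theta_{g'}$ back to $(\Lambda_gN)^a\times[0,1]$ by $(\gamma,t)\mapsto(\gamma(0),\gamma(t))$. On the open set $O=\{(\gamma,t)\mid\gamma(t)\in B(g'\gamma(0))\}$ define
\[
\pi(\gamma,t)=\gamma|_{[0,t]}*[\gamma(t),g'\gamma(0)]\in\Lambda_{g'}N .
\]
The path $[g'\gamma(0),\gamma(t)]*\gamma|_{[t,1]}$ projects to a non-contractible loop in $M$. Hence $\gamma|_{[t,1]}$ is longer than $\sys(F)-\epsilon$, and $L(\pi(\gamma,t))<a-\delta$. The set $O$ contains no pair with $t=1$ or with $\gamma$ constant. It contains pairs with $t=0$ only if $g'=1$, and $\pi$ maps these to constant loops. We can therefore define
\[
Vz=\pi_*\big(\theta_{g'}\cap(z\times[0,1])\big).
\]

There is a second description of $V$. Let $A$ be the union of $(\Lambda_gN)^a$ and the set $(\CP N)^0$ of constant paths. The homotopy $\gamma\mapsto\gamma|_{[0,t]}$ retracts $(\CP N)^a$ onto $(\CP N)^0$. So the boundary map
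\[
\partial:H_{q+1}((\CP N)^a,A)\to H_q(A,(\CP N)^0)=H^a_q(\Lambda_gN)
\]
is an isomorphism, and $\pm\partial^{-1}z$ is the image of $z\times[0,1]$ under this homotopy. By naturality,
\begin{equation}\label{E:V2}
V\partial w=\pm\pi'_*(\theta_{g'}\cap w)\quad\text{in }H^{a+\epsilon}_*(\Lambda_{g'}N)
\end{equation}
for every $w\in H_{q+1}((\CP N)^a,A)$. Here $\theta_{g'}$ is pulled back by the end point map, and $\pi'(\gamma)=\gamma*[\gamma(1),g'\gamma(0)]$.

{\it The operator $U$.} For a round unit vector $\xi$ at $g'x$, let $s_{x,\xi}$ be the circular arc from $g'x$ to $gx$ with initial direction $\xi$. Stereographic projection from $gx$ takes these arcs to the rays issuing from one point. Hence $r\xi\mapsto s_{x,\xi}(r)$ is a homeomorphism of the open unit disc onto $S^n\setminus\{gx\}$. Choose $C_1$ so that all these arcs have $F$-length less than $C_1-\delta-1$.

Let $D$ be the bundle over $(\Lambda_{g'}N)^a$ whose fibre at $\gamma$ is the closed unit disc of $T_{\gamma(1)}S^n$, and let $\partial D$ be its sphere bundle. Define
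\[
e:(D,\partial D)\to(\CP N,\Lambda_gN),\qquad e(\gamma,r\xi)=\gamma*s_{\gamma(0),\xi}|_{[0,r]}.
\]
For $z\in H_q^a(\Lambda_{g'}N)\subset H_q((\Lambda_{g'}N)^a)$, let $\hat z\in H_{q+n}(D,\partial D)$ correspond to $z$ under the Thom isomorphism. Put $w=e_*\hat z$ and $Uz=\partial w$. By the homeomorphism above, $e^*\theta_{g'}$ is the Thom class of $D$ up to sign. On the zero section, $\pi'\circ e$ is only a reparametrization. So \eqref{E:V2}, applied at the level $a+C_1-\delta-1$, gives $VUz=\pm z$ at the level $a+C_1-\delta$.
\end{proof}

From now on, $V^{2k}$ and $U^{2k}$ denote compositions which alternate between $\Lambda_1N$ and $\Lambda_gN$ for one fixed $g\neq1$, and which start and end in $\Lambda_1N$. They change the degree by $-kd$ and $kd$ respectively.

\begin{proposition}\label{P:gap}
For every $0<\varrho<2\sys(F)$ and all sufficiently large $t$,
\[
I_1(t+\varrho)-I_1(t)\leq4\Big[\frac{n+1}{2}\Big].
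\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:UV} with $N=M$ and $\delta=\varrho/2$. The map $V^2:H^\infty_{q+d}(\Lambda_1M)\to H_q^\infty(\Lambda_1M)$ is onto, so $b_{q+d}\geq b_q$. The $b_q$ are bounded, so there is $q_0$ such that $V^2$ is bijective for all $q\geq q_0$. Then Lemma \ref{L:Betti} gives
\begin{equation}\label{E:period}
b_{q+d}=b_q\quad(q\geq q_0),\qquad \sum_{q_0\leq q<q_0+d}b_q\leq4\Big[\frac{n+1}{2}\Big].
\end{equation}
Let $b_q(t)$ be the rank of $H^t_q(\Lambda_1M)\to H_q^\infty(\Lambda_1M)$, so that $I_1(t)=\sum_qb_q(t)$. Since $V^2$ lowers the level by $\varrho$, we have $b_{q+d}(t+\varrho)\leq b_q(t)$ for $q\geq q_0$. For large $t$ we also have $b_q(t)=b_q$ for all $q<q_0$. Therefore
\[
I_1(t+\varrho)\leq\sum_{q<q_0+d}b_q+\sum_{q\geq q_0}b_q(t)=I_1(t)+\sum_{q_0\leq q<q_0+d}b_q.\qedhere
\]
\end{proof}

The level shifts in Lemma \ref{L:UV} are crude. On the sphere, the resonance theorem gives the correct shifts for high powers. In the rest of the paper we write $X=\Lambda S^n$ and fix $\delta$.

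\begin{lemma}\label{L:sharp}
There is a constant $C_2>0$ such that the following holds for all large $k$, all $q$ and all $a$.
\begin{enumerate}
\item For $z\in H_q^a(X)$, the image of $V^{2k}z$ in $H_*^{a+1}(X)$ comes from $H_*^{a-kd/\sigma+C_2}(X)$.
\item There are maps $W_k:H^a_q(X)\to H^{a+kd/\sigma+C_2}_{q+kd}(X)$, commuting with the inclusions of levels, such that $V^{2k}W_kz=\pm z$ in $H_q^{a+R_k}(X)$. Here $R_k\geq kd/\sigma+C_2$ depends only on $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $m=2k$. Let $g_j=g$ for odd $j$ and $g_j=1$ for even $j$. Let $\Delta^m=\{1\geq t_1\geq\dots\geq t_m\geq0\}$, and let $\vartheta_j$ be the pull-back of $\theta_{g_j}$ to $X\times\Delta^m$ by $(\gamma(0),\gamma(t_j))$. When a path $\pi(\gamma,t)$ is cut again, the new cut cannot fall on the appended segment, because $B(x)$ and $B(gx)$ are disjoint. So the naturality of the cap product gives, by induction on the number of cuts,
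\begin{equation}\label{E:mcuts}
V^mz=\pm\pi_*\big((\vartheta_1\cup\dots\cup\vartheta_m)\cap(z\times\Delta^m)\big),
\end{equation}
where $\pi=\pi(\gamma,t_m)=\gamma|_{[0,t_m]}*[\gamma(t_m),\gamma(0)]$.

We now regard the first $m-1$ cuts as a cohomology class evaluated on the discarded part of the loop. Choose $0<\delta_0<\delta$ less than the length of every closed geodesic. Consider the closed subset of $X\times\Delta^{m-1}$ on which $\gamma(t_j)=g_j\gamma(0)$ for all $j\leq m-1$. It misses $X\times\partial\Delta^{m-1}$ and $X^{\delta_0}\times\Delta^{m-1}$, because consecutive $g_j$ differ and $g_1=g_{m-1}\neq1$. By the K\"unneth formula, $\vartheta_1\cup\dots\cup\vartheta_{m-1}$ is the cross product of the generator of $H^{m-1}(\Delta^{m-1},\partial\Delta^{m-1})$ with a class
\[
\omega\in H^{(m-1)(n-1)}(X,X^{\delta_0}).
\]
On $O=\{(\gamma,t)\in X^a\times[0,1]\mid\gamma(t)\in B(\gamma(0))\}$ define the loop $\psi(\gamma,t)=[\gamma(0),\gamma(t)]*\gamma|_{[t,1]}$. In \eqref{E:mcuts} substitute $t_m=t$ and $t_j=t+(1-t)s_j$, which is a map $[0,1]\times\Delta^{m-1}\to\Delta^m$ of degree $\pm1$. No cut of $\psi(\gamma,t)$ falls on its initial segment, since $g_{m-1}\neq1$. We obtain
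\begin{equation}\label{E:onecut}
V^mz=\pm\pi_*\big(\psi^*\omega\cap(\theta_1\cap(z\times[0,1]))\big)\quad\text{in }H_*^{a+1}(X),
\end{equation}
where $\theta_1$ is the Thom class of the diagonal.

Let $\ell=(kd-n+1)/\sigma-C_0$, which exceeds $1+\delta_0$ for large $k$. By Lemma \ref{L:HR}, the map $H^\ell_*(X)\to H_*^\infty(X)$ vanishes in the degree of $\omega$. Hence $\omega$ comes from $H^*(X,X^\ell)$. The cap product in \eqref{E:onecut} is then represented in the open set where $L(\psi)>\ell-1$. Since $L(\pi)+L(\psi)<a+1$, on this set we have $L(\pi)<a-\ell+2$. This proves (1).

(2) Choose a point of $S^n$, and then choose $2k$ consecutive arcs as in the definition of $U$. This gives a family of loops parametrized by the total space of a bundle over $S^n$ with fibre $(S^{n-1})^{2k}$. Let $\Theta_k\in H_{n+kd}(X)$ be the image of its fundamental class. By definition, $U^{2k}z$ is obtained by pulling this bundle back to $z$ and concatenating. So it is $\pm z\bullet\Theta_k$, where $\bullet$ is the Chas--Sullivan product \cite{CS}. This product gives natural maps $H_q(X^a)\otimes H_{q'}(X^{a'})\to H_{q+q'-n}(X^{a+a'})$, see \cite{GH, HR}.

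By Lemma \ref{L:HR}, the class $\Theta_k$ is homologous to a class $\eta_k$ of $X^{(n+kd)/\sigma+C_0}$. The homology takes place in $X^{R_k}$ for some $R_k$, which we may enlarge at will. Put $W_kz=z\bullet\eta_k$. Then $W_kz=\pm U^{2k}z$ in $H_*^{a+R_k}(X)$, and (2) follows from Lemma \ref{L:UV}.
\end{proof}

\section{Mean average index and the lengths of the bars}\label{S:Mean}

By Lemma \ref{L:GM}(2), the two ends of a long finite bar can be far apart only if they come from geodesics with different mean average indices, or with mean average index zero. We exclude this first on the sphere.

\begin{lemma}\label{L:sphere}
The lengths of the finite bars of $X=\Lambda S^n$ are bounded.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of finite bars $(a,b]$, of degrees $q$, with $b-a\to\infty$. By \eqref{E:ends} and Lemma \ref{L:GM}(2) we may pass to a subsequence for which
\begin{equation}\label{E:slopes}
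|q-\alpha a|\leq n,\qquad |q+1-\beta b|\leq n
\end{equation}
with fixed $\alpha,\beta\in\mathcal A$. We shall prove that $\alpha\leq\sigma\leq\beta$. Then \eqref{E:slopes} gives $b-a\leq(2n+1)/\sigma$, which is a contradiction. In each step we first fix a large $k$ and then take a bar far out in the sequence. We denote its basis vector by $z$.

{\it Step 1: $\beta\geq\sigma$.} Regard $z$ as a class of level $b-R_k>a$ and put $z'=W_kz$. Then $z'\neq0$ in $H^b_{q+kd}(X)$, because $V^{2k}z'=\pm z\neq0$ at the level $b$. On the other hand, $z$ vanishes at the level $b+1$, so $z'$ vanishes at the level $b+1+kd/\sigma+C_2$. Hence there is a closed geodesic $c$ with
\[
C_{q+kd+1}(c)\neq0,\qquad 0\leq L(c)-b\leq kd/\sigma+C_2+1.
\]
It satisfies $|q+kd+1-\alpha(c)L(c)|\leq n$. Since $\mathcal A$ is finite and $b\to\infty$, comparison with \eqref{E:slopes} shows that $\alpha(c)=\beta$ far out in the sequence. It follows that
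\[
kd-2n\leq\beta(L(c)-b)\leq\beta(kd/\sigma+C_2+1).
\]
Letting $k\to\infty$ we get $\beta\geq\sigma$. In particular $q\to\infty$, and therefore $\alpha>0$ and $a\to\infty$.

{\it Step 2: $\alpha\leq\sigma$.} Put $a'=a+(kd+2n)/\alpha+1$ and $t=a'+R_k$. Far out in the sequence we have $t<b$. Regard $z$ as a class of level $a+1$, and regard $W_kz$ as a class of level $t$. Suppose that $c$ is a closed geodesic with $a\leq L(c)<t$ and $C_{q+kd}(c)\neq0$. As in Step 1 we have $\alpha(c)=\alpha$. Hence $\alpha\cdot(L(c)-a)\leq kd+2n$, so $L(c)<a'$.

Thus $H_{q+kd}(X^t,X^{a'})=0$, and $W_kz$ comes from a class $z''\in H^{a'}_{q+kd}(X)$. At the level $t$ we have $z=\pm V^{2k}z''$. By Lemma \ref{L:sharp}(1), this class comes from the level $a'-kd/\sigma+C_2$. But the basis vector $z\in H^t_q(X)$ does not come from any level $\leq a$. Therefore
\[
(kd+2n)/\alpha+1+C_2>kd/\sigma .
\]
Letting $k\to\infty$ we get $\alpha\leq\sigma$.
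\end{proof}

We now pass to the quotient. The transfer is of no use here, because the order of $\Gamma$ is the characteristic of the field. We use a Gysin sequence instead.

\begin{proposition}\label{P:bars}
There are constants $C>0$ and $\rho\geq0$ such that for every $g\in\Gamma$:
\begin{enumerate}
\item every finite bar of $\Lambda_gM$ has length less than $C$;
\item $|I_g(t)-\rho t|\leq C$ and $f_g(t)\leq C$ for all $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the following two properties of a space $Z$ and a constant $R$.
\begin{enumerate}
\item[(A)] $H_q(Z^a,Z^0)\to H_q(Z^{a+R},Z^0)$ is zero whenever $a<q/\sigma-R$.
\item[(B)] $H_q(Z,Z^a)\to H_q(Z,Z^{a+R})$ is zero whenever $a>q/\sigma+R$.
\end{enumerate}
Both hold for $X$ if $R$ exceeds $C_0$ and the lengths of all finite bars. Indeed, in (A) no infinite bar of degree $q$ has started at the level $a$. In (B) all of them have, so $H_q(X,X^a)$ is the kernel of $H_{q-1}^a(X)\to H^\infty_{q-1}(X)$, and likewise at the level $a+R$.

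We claim that (A) and (B) hold for $Y=\Lambda_1M=X/\Gamma$ with a larger constant. Embed $\Gamma$ in $S^1$. For a $\Gamma$-invariant pair $P$ of subspaces of $X$, put $\widehat P=P\times_\Gamma S^1$. It is the mapping torus of a generator of $\Gamma$ acting on $P$, and it is also a circle bundle over $P/\Gamma$. So there are natural exact sequences
\[
H_j(P)\to H_j(\widehat P)\to H_{j-1}(P),\qquad
H_j(\widehat P)\to H_j(P/\Gamma)\xrightarrow{\ v\,\cap\ }H_{j-2}(P/\Gamma).
\]
The Euler class $v$ is pulled back from $M$ by $\gamma\mapsto\gamma(0)$, so $v^n=0$.

Take a chain of $2n$ inclusions of invariant pairs, each of which induces zero in the degrees from $q-2n$ to $q$. By the first sequence, any two consecutive inclusions together induce zero on $H_j(\widehat P)$ for $q-2n<j\leq q$. Let $z\in H_q(P/\Gamma)$, where $P$ is the first pair of the chain. Suppose that $v^i\cap z$ vanishes at some stage, where $1\leq i\leq n$. By the second sequence $v^{i-1}\cap z$ comes from $\widehat P$ at that stage, so it vanishes two inclusions later. Hence $z$ vanishes at the end of the chain. This proves the claim, with the constant $R'=(2n+1)R+2n/\sigma$.

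Let $(a,b]$ be a bar of $Y$ of degree $q$ with $b-a>R'+1$. Its basis vector survives from the level $a+1$ to the level $a+1+R'$, so (A) gives $a+1\geq q/\sigma-R'$. If $b<\infty$, the map $H_{q+1}(Y,Y^{b-R'})\to H_{q+1}(Y,Y^b)$ is nonzero, so (B) gives $b\leq(q+1)/\sigma+2R'$. This proves (1) for $g=1$. If $b=\infty$ and $a>R'$, the map $H_q(Y,Y^{a-R'})\to H_q(Y,Y^a)$ is nonzero, so (B) gives $a\leq q/\sigma+2R'$. Thus the infinite bars of degree $q$ start at a bounded distance from $q/\sigma$. By \eqref{E:period} the $b_q$ are eventually periodic, and so $I_1(t)=\rho t+O(1)$ for some $\rho$.

Now let $g\neq1$, and use Lemma \ref{L:UV} with $N=M$. If $z\in H^a_*(\Lambda_gM)$ vanishes at the level $\infty$, then so does $Uz\in H_*^{a+C_1}(Y)$. Hence $Uz$ vanishes at a level $a+O(1)$, and so does $z=\pm VUz$. This proves (1). The operators $U$ from $\Lambda_gM$ to $Y$ and from $Y$ to $\Lambda_gM$ are injective at the level $\infty$. Therefore $I_g(t)\leq I_1(t+C_1)$ and $I_1(t)\leq I_g(t+C_1)$, which gives $I_g(t)=\rho t+O(1)$.

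Finally, by (1) a finite bar containing $t$ starts in $[t-C,t)$. By \eqref{E:ends} and Lemma \ref{L:GM}(3), the number of bars starting in such an interval is bounded independently of $t$. We obtain (2) after enlarging $C$.
\end{proof}

\section{Multiplicity of non-contractible closed geodesics}\label{S:Multi}

For $\ell>0$, let $\nu(\ell)$ be the number of infinite bars of $\Lambda_1M$ which start at $\ell$. Let
\[
\tau(\ell)=\sum\dim C_*(c),
\]
where the sum is over the orbits $S^1\cdot c$ of the non-contractible closed geodesics of length $\ell$.

\begin{proposition}\label{P:spectrum}
There is a nonempty open interval $\mathcal I\subset(0,\infty)$ such that
\[
\nu(\ell)=\sum_{e\geq1}\tau(\ell/p^e)\qquad\text{for all }j\geq0\text{ and all }\ell\in p^j\mathcal I.
\]
\end{proposition}

\begin{proof}
In this proof the variables $a,b,t$ are regular numbers. The dimension of $H_*(Z^b,Z^a)$ is the number of bars of $Z$ which contain exactly one of $a$ and $b$. So for $b-a\geq C$, Proposition \ref{P:bars}(1) gives
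\[
\dim H_*\big((\Lambda_gM)^b,(\Lambda_gM)^a\big)=I_g(b)-I_g(a)+f_g(a)+f_g(b).
\]
Define
\[
J(t)=I_1(pt)-\sum_{g\in\Gamma}I_g(t),\qquad \Phi(t)=f_1(pt)-\sum_{g\in\Gamma}f_g(t).
\]
These functions take integer values. They are bounded by Proposition \ref{P:bars}(2): the linear terms in $J$ cancel because $\Gamma$ has $p$ elements. Lemma \ref{L:Smith} now reads
\[
J(b)+\Phi(b)\geq J(a)-\Phi(a)\qquad\text{for }b-a\geq C.
\]
Let $\kappa=\limsup_{t\to\infty}(J(t)-\Phi(t))$. This value is attained at some $a$, so $J(t)+\Phi(t)\geq\kappa\geq J(t)-\Phi(t)$ for all large $t$. Let also $K=\limsup_{t\to\infty}f_1(t)$. There is then a number $t_*$ such that
\begin{equation}\label{E:squeeze}
|J(t)-\kappa|\leq\Phi(t)\quad\text{and}\quad f_1(t)\leq K\qquad\text{for all }t>t_*.
\end{equation}

Choose an open interval $\mathcal I\subset(t_*,\infty)$ on which $f_1=K$, and which contains the length of no closed geodesic of $M$. If $t>t_*$ and $f_1(t)=K$, then \eqref{E:squeeze} gives
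\[
K\geq f_1(pt)=K+\sum_{g\neq1}f_g(t)+\Phi(t),\qquad \Phi(t)\geq0.
\]
Hence $f_1(pt)=K$, $\Phi(t)=0$, $J(t)=\kappa$, and $f_g(t)=0$ for $g\neq1$. By induction on $j$, all this holds for every regular $t\in p^j\mathcal I$.

In particular, for $g\neq1$ no finite bar of $\Lambda_gM$ has an end point in the open interval $p^j\mathcal I$. By \eqref{E:ends}, the function $\sum_{g\neq1}I_g$ therefore jumps by exactly $\tau(\ell)$ at each $\ell\in p^j\mathcal I$. Since $J$ does not jump there,
\[
\nu(p\ell)=\nu(\ell)+\tau(\ell)\qquad\text{for }\ell\in p^j\mathcal I.
\]
On $\mathcal I$ itself both sides of the asserted formula vanish, because $\mathcal I$ contains no length of a closed geodesic. The formula now follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
Choose $\varrho<2\sys(F)$, $\epsilon>0$ and $t_0\in\R$ such that all the numbers $p^{e_i}L(c_i)$ lie in $(t_0+\epsilon,t_0+\varrho-\epsilon)$. Write $c_i=\gamma_i^{k_i}$ with $\gamma_i$ prime. By Lemma \ref{L:GM}(3) there is a positive multiple $Q$ of $p$ which is a period of all the sequences $k\mapsto m_p(\gamma_i^k)$.

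Consider the set of $T>0$ for which there are positive integers $u_1,\dots,u_r$ with
\[
|T-u_i\,Q\,p^{e_i}L(\gamma_i)|<\epsilon\qquad(1\leq i\leq r).
\]
This set has bounded gaps, because a linear flow on a torus returns to each neighbourhood of its starting point with bounded gaps. The lengths of the intervals $p^j\mathcal I$ tend to infinity. So we can choose $T$ in this set, as large as we like, with $[T+t_0,T+t_0+\varrho]\subset p^j\mathcal I$ for some $j$.

Put $c_i'=\gamma_i^{k_i+u_iQ}$. These closed geodesics are distinct and non-contractible, and $m_p(c_i')=m_p(c_i)$. Moreover $p^{e_i}L(c_i')\in(T+t_0,T+t_0+\varrho)$. Propositions \ref{P:spectrum} and \ref{P:gap} give
\[
2\sum_{i=1}^rm_p(c_i)\leq\sum_{T+t_0\leq\ell<T+t_0+\varrho}\nu(\ell)=I_1(T+t_0+\varrho)-I_1(T+t_0)\leq4\Big[\frac{n+1}{2}\Big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
By the same recurrence there are positive multiples $l_1,\dots,l_r$ of $p$ such that any two of the numbers $l_iL(c_i)$ differ by less than $2\sys(F)$. Write $l_i=p^{e_i}k_i$ with $e_i\geq1$ and $p\nmid k_i$. The geodesics $c_i^{k_i}$ are non-contractible, and Theorem \ref{T:3} gives $\sum_im_p(c_i^{k_i})\leq2[\frac{n+1}{2}]$.
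\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Now $\Gamma$ is arbitrary. Suppose that $F$ has only finitely many distinct closed geodesics. Let $p$ be the least prime factor of the order of $h$, write this order as $pu$, and put $M'=S^n/\langle h^u\rangle$. The lift of $F$ to the finite cover $M'$ of $M$ also has only finitely many distinct closed geodesics.

A closed geodesic $c$ of class $[h]$ has a lift $\tilde c:\R\to S^n$ with $\tilde c(t+1)=h\tilde c(t)$. The arc $\tilde c|_{[0,u]}$ projects to a non-contractible closed geodesic of $M'$. Its prime geodesic $c'$ is then non-contractible as well, and distinct geodesics $c$ give distinct geodesics $c'$. Every iterate of $c'$ projects to an iterate of the prime geodesic of $c$, and it has the same index and nullity as that iterate.

Let $c$ be one of the geodesics in the hypothesis. Then $c'$ is strongly non-degenerate, and if $p$ is odd, the indices of all its iterates have the same parity. In either case $m_p((c')^k)=1$ for all $k$. There are more than $2[\frac{n+1}{2}]$ such geodesics $c'$, which contradicts Theorem \ref{T:2} for $M'$.
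\end{proof}

\begin{thebibliography}{CHHL}

\bibitem[AM]{AM} M. Abreu and L. Macarini, Periodic orbits of non-degenerate lacunary contact forms on prequantization bundles. Preprint.

\bibitem[Ano]{Ano} D. V. Anosov, Geodesics in Finsler geometry. {\it Proc. I.C.M. (Vancouver, 1974)}, Vol. 2, 293--297.

\bibitem[BL]{BL} V. Bangert and Y. Long, The existence of two closed geodesics on every Finsler 2-sphere. {\it Math. Ann.} 346 (2010), 335--366.

\bibitem[Bre]{Bre} G. E. Bredon, {\it Introduction to Compact Transformation Groups}. Academic Press, 1972.

\bibitem[CS]{CS} M. Chas and D. Sullivan, String topology. arXiv:math/9911159.

\bibitem[CGG1]{CGG1} E. \c Cineli, V. L. Ginzburg and B. Z. G\"urel, Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures. arXiv:2410.13093.

\bibitem[CGG2]{CGG2} E. \c Cineli, V. L. Ginzburg and B. Z. G\"urel, On the Hofer--Zehnder conjecture for Reeb flows without symmetry. arXiv:2611.17542.

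\bibitem[CHHL]{CHHL} D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings and H. Liu, Proof of Hofer--Wysocki--Zehnder's two or infinity conjecture. arXiv:2310.07636.

\bibitem[DLW]{DLW} H. Duan, H. Liu and W. Wang, The second closed geodesic on Finsler manifolds with $\Z_2$ fundamental group. arXiv:2610.25253.

\bibitem[Fra]{Fra} J. Franks, Geodesics on $S^2$ and periodic points of annulus homeomorphisms. {\it Invent. Math.} 108 (1992), 403--418.

\bibitem[GH]{GH} M. Goresky and N. Hingston, Loop products and closed geodesics. {\it Duke Math. J.} 150 (2009), 117--209.

\bibitem[GM]{GM} D. Gromoll and W. Meyer, Periodic geodesics on compact Riemannian manifolds. {\it J. Differential Geom.} 3 (1969), 493--510.

\bibitem[Hin]{Hin} N. Hingston, Equivariant Morse theory and closed geodesics. {\it J. Differential Geom.} 19 (1984), 85--116.

\bibitem[HR]{HR} N. Hingston and H.-B. Rademacher, Resonance for loop homology of spheres. {\it J. Differential Geom.} 93 (2013), 133--174.

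\bibitem[HZ]{HZ} H. Hofer and E. Zehnder, {\it Symplectic Invariants and Hamiltonian Dynamics}. Birkh\"auser, 1994.

\bibitem[Kat]{Kat} A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems. {\it Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973), 539--576.

\bibitem[Liu]{Liu} H. Liu, The Fadell--Rabinowitz index and multiplicity of non-contractible closed geodesics on Finsler $\R P^n$. {\it J. Differential Equations} 262 (2017), 2540--2553.

\bibitem[LLX]{LLX} H. Liu, Y. Long and Y. Xiao, The existence of two non-contractible closed geodesics on every bumpy Finsler compact space form. {\it Discrete Contin. Dyn. Syst.} 38 (2018), 3803--3829.

\bibitem[LQ]{LQ} H. Liu and L. Qi, Multiplicity of closed geodesics on odd-dimensional bumpy Finsler compact space form. arXiv:2610.27685.

\bibitem[LW]{LW} H. Liu and Y. Wang, Multiplicity of non-contractible closed geodesics on Finsler compact space forms. arXiv:2202.10004.

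\bibitem[Lon]{Lon} Y. Long, {\it Index Theory for Symplectic Paths with Applications}. Birkh\"auser, 2002.

\bibitem[OAI]{OAI} OpenAI, Infinitely many closed geodesic images on every Riemannian sphere. Preprint, 2026, github.com/openai/math.

\bibitem[PRSZ]{PRSZ} L. Polterovich, D. Rosen, K. Samvelyan and J. Zhang, {\it Topological Persistence in Geometry and Analysis}. Amer. Math. Soc., 2020.

\bibitem[Rad]{Rad} H.-B. Rademacher, {\it Morse-Theorie und geschlossene Geod\"atische}. Bonner Math. Schriften 229, 1992.

\bibitem[She]{She} E. Shelukhin, On the Hofer--Zehnder conjecture. {\it Ann. of Math.} 195 (2022), 775--839.

\bibitem[Sul]{Sul} D. Sullivan, Open and closed string field theory interpreted in classical algebraic topology. In {\it Topology, Geometry and Quantum Field Theory}, Cambridge Univ. Press, 2004, 344--357.

\bibitem[Tai]{Tai} I. A. Taimanov, The spaces of non-contractible closed curves in compact space forms. {\it Mat. Sb.} 207 (2016), no. 10, 105--118.

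\bibitem[Zil]{Zil} W. Ziller, Geometry of the Katok examples. {\it Ergodic Theory Dynam. Systems} 3 (1983), 135--157.

\end{thebibliography}

\end{document}
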